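\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Massive scalar field near cosmic strings\\ of arbitrary cross section}
\vspace{5mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{13cm}{\small{\bf Abstract.}
The local $\zeta$ function of a massive scalar field is bounded from both sides outside an arbitrary distribution of parallel cosmic strings of positive tension, with total deficit angle at most $\pi$. The upper bound is the $\zeta$ function of one ideal string carrying the whole tension, averaged over the distribution. The lower bound is the part of this average which is linear in the tension. Both are optimal, hold for every mass and distance, and require no symmetry of the cores. Their ratio tends to one uniformly for small tension. Bounds of the same form follow for the vacuum fluctuation and for the active gravitational mass density of the vacuum, which is negative everywhere outside the cores.}
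\end{center}

\hspace{10mm}{\small PACS number(s): 04.62.+v, 11.27.+d}

\begin{center}
{\large\bf I. Introduction}
\end{center}

A straight cosmic string produces no curvature outside its core, but it polarizes the vacuum of quantum fields there. Most of what is known about this effect concerns one string of zero thickness, whose transverse section is a cone \cite{Dowker,Linet87,ZCV}. For a massive scalar field on this background Iellici \cite{Iellici} obtained the local $\zeta$ function as a series in $mr$, where $r$ is the distance from the string. From it he derived the vacuum fluctuation and the energy-momentum tensor for $mr\ll1$. The restriction on $mr$ has since been removed, and these quantities are known as single integrals for every deficit angle \cite{BMS}.

Much less is known once the single cone is given up. For a rotationally symmetric core the variables separate, and local quantities become sums over partial waves \cite{AO,BBST}. These have been evaluated numerically for particular profiles \cite{KLG,Graham}, and the total energy in $2+1$ dimensions has recently been treated by related methods \cite{GW}. Allen, Kay and Ottewill \cite{AKO} gave approximations valid far from such a core, and found that its structure has long-range effects when the coupling is not minimal. Systems of parallel strings, thin or thick, have been studied by perturbation theory in the tensions \cite{Bordag,GGL,MCB,GS}. To our knowledge, no published result controls the local quantities at finite tension for a core without symmetry or for a general system of strings.

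The aim of this work is to obtain such a result. We shall prove that the ideal string is extremal: its $\zeta$ function, averaged over the actual distribution of tension, is an upper bound for the true one. The first-order part of the same average is a lower bound. The precise statement is Eq.~(\ref{main}). It holds close to the cores and between them, as well as far away. For GUT strings it fixes the vacuum fluctuation to a few parts in $10^6$, whatever the shape of the cores and the mass of the field.

The tools are classical. We use the formula of Fiala and Hartman for the length of geodesic circles \cite{Fiala,Hartman} and the circular symmetrization of P\'olya and Szeg\H{o} \cite{PS,Baernstein}. The lower bound is in the spirit of the comparison theorem of Cheeger and Yau \cite{CY}. The main new step is the upper bound. There the usual symmetrization inequality is not available, and we replace it by a one-sided version, followed by a convexity argument.

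The background we consider is
\begin{equation}
ds^2=-dt^2+dz^2+\Lambda(y)|dy|^2,\qquad
\Lambda(y)=\exp\Big[-\frac1\pi\int\ln|y-y'|\,d\omega(y')\Big],\quad y\in\mathbb R^2 .
\label{metric}
\end{equation}
Here $\omega$ is any positive measure of compact support. It is the curvature measure of the transverse surface $\Sigma$, and equals $8\pi$ times the distribution of tension. Point masses of $\omega$ are ideal strings \cite{Letelier}, and a continuous density describes thick cores without transverse stress. If $\mu$ is the total tension, we set
\[
\delta=\omega(\Sigma)=8\pi\mu,\qquad \beta=\frac{\delta}{2\pi},\qquad \nu=\frac1{1-\beta}.
\]
We assume throughout that $0<\delta\le\pi$, that is, $1<\nu\le2$. For GUT strings $\nu-1\sim10^{-6}$. The field is observed at a point $x$ outside the support of $\omega$. For a function $f(r)$ we write
\begin{equation}
\overline{f}=\frac1\delta\int f\big(d(x,y)\big)\,d\omega(y),
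\label{average}
\end{equation}
where $d$ is the geodesic distance on $\Sigma$. We work on the Euclidean space $\mathbb R^{D-2}\times\Sigma$, $D\ge3$. The coupling is minimal, except in one paragraph of Sec.~III, and at conical points we impose the regular (Friedrichs) condition.

The paper is organized as follows. The bounds on the $\zeta$ function are derived in Sec.~II. They are applied to the vacuum fluctuation in Sec.~III and to the energy-momentum tensor in Sec.~IV. The conclusions are in Sec.~V, and three auxiliary results are proved in the Appendices. Our units are $\hbar=c=G=1$.

\begin{center}
{\large\bf II. Bounds on the $\zeta$ function}
\end{center}

Let $H_t(x)$ be the heat kernel of $\Sigma$ on the diagonal. The local $\zeta$ function, with its Minkowski value subtracted, is given by
\begin{equation}
Z(s;x)\equiv\Gamma(s)\,\zeta^R(s;x)=\int_0^\infty dt\,\frac{t^{s-1}e^{-tm^2}}{(4\pi t)^{D/2-1}}\Big[H_t(x)-\frac1{4\pi t}\Big].
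\label{zetadef}
\end{equation}
Since $\Sigma$ is flat near $x$, the bracket is exponentially small as $t\to0$, and the integral converges for $m>0$. The massless case is understood as the limit $m\to0$. Let $G_\kappa$ be the Green's function of $-\Delta+\kappa^2$ on $\Sigma$, with $\kappa>0$, and put
\[
g_\kappa(x)=\lim_{y\to x}\Big[G_\kappa(x,y)-\frac1{2\pi}K_0\big(\kappa\, d(x,y)\big)\Big]
=\int_0^\infty dt\,e^{-t\kappa^2}\Big[H_t(x)-\frac1{4\pi t}\Big].
\]
Writing $t^{s-D/2}$ as a Laplace transform, we get for real $s<D/2$
\begin{equation}
Z(s;x)=\frac{(4\pi)^{1-D/2}}{\Gamma(D/2-s)}\int_0^\infty d\lambda\,\lambda^{D/2-s-1}\,g_{\sqrt{m^2+\lambda}}(x).
\label{stieltjes}
\end{equation}
The weight is positive, so it is enough to bound $g_\kappa(x)$ for each $\kappa$.

The bounds are built from the functions
\begin{equation}
g^\pm_\kappa(r)=\frac1{2\pi}\int_0^\infty d\eta\,W_\pm(\eta)\,K_0(2\kappa r\cosh\eta),
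\label{gpm}
\end{equation}
where
\[
W_+(\eta)=\frac{2\nu}{\pi}\,\frac{\sin\pi(\nu-1)}{\cosh2\nu\eta+\cos\pi(\nu-1)},\qquad
W_-(\eta)=\frac{\beta}{\cosh^2\eta}.
\]
It is known that $g^+_\kappa(r)$ is the value of $g_\kappa$ at distance $r$ from one ideal string of deficit $\delta$; see Eq.~(29) of \cite{BMS}, taken in two spacetime dimensions. For $\nu=2$ the weight $W_+$ becomes a unit mass at $\eta=0$. The function $g^-_\kappa$ is the term of first order in $\delta$ of $g_\kappa^+$. Both functions are positive and decrease with $r$. We are going to show that
\begin{equation}
\overline{g^-_\kappa}\;\le\;g_\kappa(x)\;\le\;\overline{g^+_\kappa}.
\label{green}
\end{equation}

The starting point is a variational principle. From now on $r$ also denotes the distance from $x$. Take $r_0$ so small that $r\le r_0$ is a Euclidean disc which does not meet the support of $\omega$. Let $J(r)\ge0$ be a smooth source inside this disc, normalized by $\int J\,I_0(\kappa r)=1$. For a surface or domain $M$ define
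\begin{equation}
Q(M)=\sup_u\Big\{2\int_M Ju-E_M(u)\Big\},\qquad E_M(u)=\int_M\big(|\nabla u|^2+\kappa^2u^2\big).
\label{Q}
\end{equation}
The trial functions may be taken Lipschitz and of compact support, and no boundary condition is imposed on them. The supremum equals $E_M(h)$, where $(-\Delta+\kappa^2)h=J$ with Neumann conditions. A regular solution of $\Delta u=\kappa^2u$ in the disc has the circular means $u(x)I_0(\kappa r)$. Hence $h=G_\kappa(x,\cdot)$ for $r>r_0$ when $M=\Sigma$. Applying the same property to both arguments of the subtracted Green's function gives
\begin{equation}
Q(\Sigma)=Q_0+g_\kappa(x),
\label{Qg}
\end{equation}
where $Q_0$ is the value for the plane.

We first consider finitely many ideal strings, with deficits $\delta_i$ at distances $r_1\le r_2\le\dots$ from $x$, and with $\delta<\pi$. The general case follows by the limit described in Appendix~{\bf C}. Let $\Theta_r$ be the set of directions at $x$ whose geodesics are still the unique shortest paths at distance $r$. These sets shrink as $r$ grows, and on them the metric is $dr^2+r^2d\theta^2$. Define $A$ and $\psi$ by
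\[
|\Theta_r|=2\,[\pi-A(r)],\qquad \psi(r)=\frac12\sum_{r_i<r}\delta_i .
\]
In Appendix~{\bf A} it is shown that each circle about $x$ is a single closed curve. It is also shown there that $A$ is locally Lipschitz, vanishes for $r\le r_1$, and satisfies almost everywhere
\begin{equation}
\psi-A\;\le\;r\,\frac{dA}{dr}\;\le\;\tan(\psi-A).
\label{riccati}
\end{equation}

The lower bound follows from the first of these inequalities. It reads $d(rA)/dr\ge\psi$, so that $2rA\ge\sum_i\delta_i(r-r_i)_+$. The quantity $2rA$ is the amount by which the circle of radius $r$ is shorter than in the plane. As a trial function we take the planar solution $h_0(r)$, which equals $K_0(\kappa r)/2\pi$ for $r>r_0$. Then
\begin{equation}
g_\kappa(x)\ge\int_{r_0}^\infty 2rA(r)\,e(r)\,dr\ge\sum_i\delta_i\int_{r_i}^\infty(r-r_i)\,e(r)\,dr,
\label{lower}
\end{equation}
where $e(r)=\kappa^2[K_0^2(\kappa r)+K_1^2(\kappa r)]/4\pi^2$. The identities $K_n^2(z)=2\int_0^\infty K_{2n}(2z\cosh\eta)\,d\eta$ and $2K_0''=K_0+K_2$ give $d^2g^-_\kappa/dr^2=\delta\,e(r)$. Therefore the last member of (\ref{lower}) is $\overline{g^-_\kappa}$.

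The upper bound takes two steps. In the first we show that, for given $r_i$ and $\delta_i$, the value of $g_\kappa(x)$ is largest when the strings are aligned on a half-line issuing from $x$. Let $a(r)$ be the solution of
\[
r\,\frac{da}{dr}=\tan(\psi-a),\qquad a=0\ \text{ for } r\le r_1 .
\]
We have $0\le a\le\psi<\pi/2$. By (\ref{riccati}) and the comparison theorem for ordinary differential equations, $A\le a$. Consider the region
\[
\Omega=\{(r,\theta):\ a(r)<\theta<\pi\}
\]
of the upper half-plane. The tangent to the curve $\theta=a(r)$ has the direction $\psi(r)$. Thus $\Omega$ is a convex polygon, whose boundary runs along the horizontal axis through the origin and turns to the left by $\delta_i/2$ at distance $r_i$. Two copies of $\Omega$ glued along the boundary form the surface of the aligned strings, and the value of $Q$ for that surface is $2Q(\Omega)$.

Let $u$ be a trial function on $\Sigma$. For each $r$, let $v(r,\cdot)$ be the non-increasing function on $[A(r),\pi]$ such that
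\[
2\,|\{\theta:\ v(r,\theta)<c\}|=|\{\theta\in\Theta_r:\ u(r,\theta)<c\}|\qquad\text{for all } c .
\]
This places the largest values of $u$ on the side of the strings. We use two standard properties of this rearrangement \cite{Baernstein}. It does not increase the $L^2$ or the uniform distance between two functions. For a function on a closed curve, it does not increase the Lipschitz constant or the integral of the squared derivative. The factor $2$ in the definition is understood in both statements. On almost every circle we therefore have
\begin{equation}
2\int v\,d\theta=\int_{\Theta_r}u\,d\theta,\qquad
2\int v^2d\theta=\int_{\Theta_r}u^2d\theta,\qquad
2\int v_\theta^2\,d\theta\le\int_{\Theta_r}u_\theta^2\,d\theta .
\label{angular}
\end{equation}

The radial derivative needs more care, because directions are lost as $r$ grows. Let $r<r'$, and let $w$ be the rearrangement on $[A(r'),\pi]$ of $u(r,\cdot)$ restricted to $\Theta_{r'}$. The restriction removes a set of measure $2[A(r')-A(r)]$. It can only decrease the measure of $\{u<c\}$, and by no more than this amount. Hence
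\begin{equation}
v(r,\theta)\le w(\theta)\le v\big(r,\theta-A(r')+A(r)\big).
\label{shift}
\end{equation}
Since $|w-v(r',\cdot)|\le{\rm Lip}(u)\,(r'-r)$, it follows that $v$ is Lipschitz. The first inequality in (\ref{shift}) also gives
\[
2\int_{A(r')}^\pi\big[v(r,\theta)-v(r',\theta)\big]_+^2d\theta
\le2\int_{A(r')}^\pi\big[w(\theta)-v(r',\theta)\big]^2d\theta
\le\int_{\Theta_{r'}}\big[u(r,\theta)-u(r',\theta)\big]^2d\theta .
\]
Dividing by $(r'-r)^2$ and letting $r'\to r$, we find for almost every $r$
\begin{equation}
2\int\min(v_r,0)^2\,d\theta\le\int_{\Theta_r}u_r^2\,d\theta .
\label{radial}
\end{equation}
For $r<r_0$ no direction is lost, so $w=v(r,\cdot)$ and (\ref{radial}) holds with $v_r^2$ on the left. Let $E^-_\Omega$ be the functional obtained from $E_\Omega$ by replacing $v_r$ with $\min(v_r,0)$ for $r>r_0$. Since $A\le a$, the function $v$ is defined on all of $\Omega$. Equations (\ref{angular}) and (\ref{radial}) then yield
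\begin{equation}
E_\Sigma(u)\ge2E^-_\Omega(v),\qquad \int_\Sigma Ju=2\int_\Omega Jv .
\label{onesided}
\end{equation}

This one-sided estimate is sufficient because the maximizer $h$ on $\Omega$ satisfies $h_r\le0$ for $r>r_0$, as is proved in Appendix~{\bf B}. In that region $2h_rv_r\le h_r^2+\min(v_r,0)^2$, and consequently
\[
2\int_\Omega Jv=2\int_\Omega\big(\nabla h\cdot\nabla v+\kappa^2hv\big)\le E_\Omega(h)+E^-_\Omega(v)=Q(\Omega)+E^-_\Omega(v).
\]
Combining this with (\ref{onesided}) and taking the supremum over $u$, we complete the first step:
\begin{equation}
Q(\Sigma)\le2Q(\Omega).
\label{align}
\end{equation}

In the second step we compare $\Omega$ with wedges. Let $\ell_1<\dots<\ell_N$ be the arc lengths, measured along the boundary, from the origin to the corners of $\Omega$. Let $p_i\delta/2$ be the turning angles, so that $\sum p_i=1$. Strings at equal distance from $x$ give a single corner. Denote by $V(\ell)$ the polygon with one corner, at $\ell$, with turning angle $\delta/2$. It is half of the cone of deficit $\delta$, and so $2Q(V(\ell))=Q_0+g^+_\kappa(\ell)$. We claim that for every polygon of this kind
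\begin{equation}
Q(\Omega)\le\sum_i p_i\,Q\big(V(\ell_i)\big).
\label{jensen}
\end{equation}

The proof is by induction on $N$, the case $N=1$ being trivial. Put $p=1-p_1$ and $V=V(\ell_1)$. Let $\tilde\Omega$ be the polygon with corners at $\ell_2,\dots,\ell_N$ and turning angles $p_i\delta/2p$. Both $\Omega$ and $\tilde\Omega$ contain $V$. Introduce polar coordinates $(\rho,\vartheta)$ at the corner of $V$, with $\vartheta$ measured clockwise from its inclined side. Then
\[
\Omega\setminus V=\{0<\vartheta<b(\rho)\},\qquad \tilde\Omega\setminus V=\{0<\vartheta<\tilde b(\rho)\}
\]
for certain functions $b$ and $\tilde b$. Let $\tau(\sigma)$ be the direction, in the same convention, of the boundary of $\tilde\Omega$ at arc length $\sigma$ from that corner. It decreases from $\delta/2$ to $0$. The corresponding direction for $\Omega$ is $p\,\tau(\sigma)$. The squared chords of the two curves are
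\[
\int_0^\sigma\!\!\int_0^\sigma\cos\big[\tau(\sigma')-\tau(\sigma'')\big]d\sigma'd\sigma''
\ \le\ \int_0^\sigma\!\!\int_0^\sigma\cos\big[p\tau(\sigma')-p\tau(\sigma'')\big]d\sigma'd\sigma'',
\]
and both increase with $\sigma$. So the boundaries of $\Omega$ and $\tilde\Omega$ reach a given radius $\rho$ at arc lengths $\sigma\le\tilde\sigma$, and $\tau(\sigma)\ge\tau(\tilde\sigma)$. Using $0\le\tilde b-\tau(\tilde\sigma)<\pi/2$ and the convexity of the tangent, we obtain
\begin{align*}
\rho\,\frac{db}{d\rho}&=-\tan\big[b-p\tau(\sigma)\big],\\
\rho\,\frac{d(p\tilde b)}{d\rho}&=-p\tan\big[\tilde b-\tau(\tilde\sigma)\big]
\le-\tan\big[p\tilde b-p\tau(\tilde\sigma)\big]
\le-\tan\big[p\tilde b-p\tau(\sigma)\big].
\end{align*}
For small $\rho$ we have $b=p\tilde b=p\delta/2$. The comparison theorem then gives $p\tilde b\le b$ for all $\rho$.

Given a trial function $u$ on $\Omega$, we can therefore define one on $\tilde\Omega$ by setting $\tilde u=u$ on $V$ and $\tilde u(\rho,\vartheta)=u(\rho,p\vartheta)$ elsewhere. Stretching the angle multiplies the radial and mass terms of the energy by $1/p$, and the angular term by $p\le1/p$. Hence $E_{\tilde\Omega\setminus V}(\tilde u)\le E_{\Omega\setminus V}(u)/p$, and
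\[
p_1E_V(u)+p\,E_{\tilde\Omega}(\tilde u)\le E_V(u)+E_{\Omega\setminus V}(u)=E_\Omega(u).
\]
The source lies in $V$, so $\int Ju$ is the same on the three domains. It follows that $Q(\Omega)\le p_1Q(V)+p\,Q(\tilde\Omega)$, which proves (\ref{jensen}).

An arc is at least as long as its chord, so each $\ell_i$ is at least the distance of the corresponding corner from the origin. Since $g^+_\kappa$ is decreasing, Eqs.~(\ref{Qg}), (\ref{align}) and (\ref{jensen}) give the upper bound in (\ref{green}).

We now insert (\ref{green}) in (\ref{stieltjes}) and obtain the main result. {\em For every background (\ref{metric}) with $0<\delta\le\pi$, every point $x$ outside the cores, every $m\ge0$ and every real $s<D/2$,}
\begin{equation}
\overline{Z_-(s;r)}\;\le\;\Gamma(s)\,\zeta^R(s;x)\;\le\;\overline{Z_+(s;r)},
\label{main}
\end{equation}
{\em where the bar is the average (\ref{average}) and}
\begin{equation}
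Z_\pm(s;r)=\frac{2}{(4\pi)^{D/2}}\int_0^\infty d\eta\,W_\pm(\eta)\Big(\frac{m}{r\cosh\eta}\Big)^{D/2-s}K_{D/2-s}(2mr\cosh\eta).
\label{Zpm}
\end{equation}
At the poles of $\Gamma(s)$ the middle member is the finite integral (\ref{zetadef}). In particular, at $s=0$ it is the derivative of $\zeta^R$.

The function $Z_+/\Gamma(s)$ is the $\zeta$ function of \cite{Iellici} with its Minkowski value subtracted. The upper bound is thus attained by one ideal string, and $Z_+$ cannot be replaced by any smaller function of $r$ and $\delta$. Since $Z_+/Z_-\to1$ as $\delta\to0$, no larger function linear in $\delta$ can replace $Z_-$.

The gap between the bounds is also uniformly small. For $\nu<2$, the inequality $\cosh2\nu\eta+\cos\pi(\nu-1)\ge2\cosh^2\eta\,\cos^2[\pi(\nu-1)/2]$ gives $W_+\le C(\nu)W_-$. Therefore
\begin{equation}
\overline{Z_+}\le C(\nu)\,\overline{Z_-},\qquad
C(\nu)=\frac{2\nu^2}{\pi(\nu-1)}\tan\frac{\pi(\nu-1)}2=1+2(\nu-1)+{\cal O}\big((\nu-1)^2\big).
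\label{ratio}
\end{equation}
The constant does not depend on $m$, $s$, $D$, the point $x$, or the shape of the cores.

\begin{center}
{\large\bf III. Vacuum fluctuations}
\end{center}

The renormalized vacuum fluctuation is $\langle\phi^2(x)\rangle=\zeta^R(1;x)$. For $D=4$, Eq.~(\ref{main}) becomes
\begin{equation}
\overline{\Phi_-}\le\langle\phi^2(x)\rangle\le\overline{\Phi_+},\qquad
\Phi_\pm(r)=\frac{m}{8\pi^2r}\int_0^\infty d\eta\,W_\pm(\eta)\,\frac{K_1(2mr\cosh\eta)}{\cosh\eta}.
\label{phi}
\end{equation}
The fluctuation is therefore positive. It never exceeds the value it would have if the whole tension were concentrated at the nearest point of the cores. For a massless field the integrals are known \cite{BMS}, and
\begin{equation}
\frac{\beta}{24\pi^2}\;\overline{r^{-2}}\;\le\;\langle\phi^2(x)\rangle\;\le\;\frac{\nu^2-1}{48\pi^2}\;\overline{r^{-2}} .
\label{phi0}
\end{equation}

Any other positive superposition of the $g_\kappa$ is bounded in the same way. One example is the excess of $\langle\phi^2\rangle$ over its Minkowski value at temperature $T$. It equals $T\sum_n\int(dk/2\pi)\,g_\kappa(x)$, with $\kappa^2=m^2+k^2+(2\pi nT)^2$. Another is the electrostatic self-energy of a point charge $q$, which is $U=2\pi q^2\zeta^R(1;x)$ with $D=3$ and $m=0$. We find
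\[
\frac{\pi\beta q^2}{16}\;\overline{r^{-1}}\;\le\;U\;\le\;\frac{q^2}{4}\;\overline{r^{-1}}\int_0^\infty\frac{W_+(\eta)}{\cosh\eta}\,d\eta .
\]
For one ideal string the right-hand side is Linet's result \cite{Linet86}.

The method also covers a coupling $\xi R\phi^2$ with $\xi\ge0$, when $\omega$ has a bounded density. The functional $E_\Sigma$ then acquires the term $2\xi\int u^2d\omega$. This can only decrease $Q(\Sigma)$, so the upper bound in (\ref{main}) remains true. With the trial function $h_0$, the lower bound changes by $-2\xi\int h_0^2\,d\omega$. By the integral for $K_0^2$ quoted after (\ref{lower}), this amounts to the substitution
\[
W_-(\eta)\ \longrightarrow\ \beta\,(\cosh^{-2}\eta-4\xi).
\]
In (\ref{phi0}) the left-hand side is multiplied by $1-6\xi$. In the massive case $\Phi_-$ is proportional to the integral of $(\cosh^{-2}\eta-4\xi)\cosh^{-2}\eta$ against the positive decreasing function $zK_1(z)$, where $z=2mr\cosh\eta$. For $0<\xi\le1/6$ the first factor changes sign once, from positive to negative, and has a non-negative integral. Hence $\langle\phi^2\rangle\ge0$ for every mass and for $0\le\xi\le1/6$. These inequalities limit the long-range effects found in \cite{AKO}, without any assumption on the distance or the profile.

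\begin{center}
{\large\bf IV. Energy-momentum tensor}
\end{center}

We return to minimal coupling, with $D=4$. The subtracted Euclidean propagator is a Fourier integral, over the two momenta $k_a$ along $\mathbb R^2$, of the subtracted $G_\kappa$ with $\kappa^2=m^2+k^2$. Point splitting gives
\[
\langle\partial_a\phi\,\partial_b\phi\rangle=\int\frac{d^2k}{(2\pi)^2}\,k_ak_b\,g_\kappa(x)=\delta_{ab}\,{\cal L}(x),\qquad
{\cal L}(x)=\frac12Z(0;x),
\]
where we have used (\ref{stieltjes}). The function ${\cal L}$ is the subtracted effective Lagrangian. By (\ref{main}),
\begin{equation}
\overline{{\cal L}_-}\le{\cal L}(x)\le\overline{{\cal L}_+},\qquad
{\cal L}_\pm(r)=\frac{m^2}{16\pi^2r^2}\int_0^\infty d\eta\,W_\pm(\eta)\,\frac{K_2(2mr\cosh\eta)}{\cosh^2\eta}.
\label{lagr}
\end{equation}
The field equation implies $\langle\partial_\alpha\phi\,\partial^\alpha\phi+m^2\phi^2\rangle=\frac12\Delta\langle\phi^2\rangle$. Let $T_\perp$ be the trace of the tensor over the two directions of $\Sigma$. Then, outside the cores,
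\begin{equation}
\langle T_{tt}\rangle=-\langle T_{zz}\rangle=-{\cal L}+\frac14\Delta\langle\phi^2\rangle,\qquad
\langle T_\perp\rangle=-2{\cal L}-m^2\langle\phi^2\rangle .
\label{stress}
\end{equation}
For one ideal string these expressions agree with Eq.~(46) of \cite{BMS}.

The source of the Newtonian potential in the backreaction problem is the active gravitational mass density $\varrho=\langle T_{tt}+T_{zz}+T_\perp\rangle$. By (\ref{stress}) it equals $\langle T_\perp\rangle$, in which no derivative of $\langle\phi^2\rangle$ appears. Equations (\ref{phi}) and (\ref{lagr}) therefore give
\begin{equation}
0<\overline{2{\cal L}_-+m^2\Phi_-}\;\le\;-\varrho(x)\;\le\;\overline{2{\cal L}_++m^2\Phi_+}.
\label{tolman}
\end{equation}
Thus the vacuum violates the strong energy condition at every point outside the cores, for every mass and every arrangement of the strings. The last inequality is an equality for one ideal string. In the massless case
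\[
\frac{\beta}{30\pi^2}\;\overline{r^{-4}}\;\le\;-\varrho(x)\;\le\;\frac{(\nu^2-1)(\nu^2+11)}{720\pi^2}\;\overline{r^{-4}} .
\]

The energy density contains $\Delta\langle\phi^2\rangle$, which our inequalities do not control pointwise. They do control its averages. If $\chi\ge0$ is smooth and has compact support outside the cores, then
\[
\int\chi\,\langle T_{tt}\rangle=-\int\chi\,{\cal L}+\frac14\int\langle\phi^2\rangle\,\Delta\chi .
\]
Both terms are bounded from above and below by (\ref{phi}) and (\ref{lagr}).

\begin{center}
{\large\bf V. Conclusions}
\end{center}

We have passed from the local $\zeta$ function of one ideal string to that of an arbitrary positive distribution of parallel strings. The result is the pair of optimal bounds (\ref{main}), valid at finite tension and for all $mr$. By (\ref{ratio}) they determine the $\zeta$ function with a relative error of at most $8\mu+{\cal O}(\mu^2)$. The same accuracy holds for the vacuum fluctuation (\ref{phi}) and for the active gravitational mass density (\ref{tolman}). Along the way we found that, for given distances and tensions, aligned strings produce the largest polarization.

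Some questions remain open. The assumption $\delta\le\pi$ covers all strings of cosmological interest, but it is used in Appendices~{\bf A} and {\bf B}, and we have no proof for larger deficits. We have not shown that the upper bound holds for the heat kernel itself, which would extend it to all real $s$. Pointwise bounds on the energy density and on the traceless transverse stress would require estimates on derivatives of the Green's function.

\begin{center}
{\large\bf Appendix A}
\end{center}

Here we prove (\ref{riccati}) for finitely many ideal strings with $\delta<\pi$. We use the standard description of shortest paths on a convex polyhedral surface \cite{SS}. No shortest path has a conical point in its interior. The complement of the cut locus of $x$ develops onto a star-shaped region of the plane, bounded by locally finitely many straight segments which are glued in pairs. So, for $r$ outside a discrete set, the circle of radius $r$ consists of finitely many circular arcs. They meet at points $q$ which are reached by exactly two shortest paths. Since no boundary segment is a circular arc, $A$ is continuous.

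Let $q\ne x$ be any point, and let $\delta_q\ge0$ be its deficit. Two distinct shortest paths from $x$ to $q$ bound a disc. By the Gauss--Bonnet theorem, the angles of this disc at $x$ and $q$ add up to the curvature inside it. Applying this to the outermost pair, we see that all shortest paths reach $q$ within an angle of at most $\delta-\delta_q$. The direction opposite to the bisector of this angle makes with each of them an angle of at least $\pi-\delta/2>\pi/2$. Hence the distance from $x$ has no critical points. By the isotopy lemma for distance functions \cite{GrSh,Perelman}, every circle about $x$ is then a simple closed curve bounding a disc.

At a corner $q$ of the circle, let $2\iota_q<\pi$ be the angle between the two shortest paths. The cut locus bisects this angle. As $r$ grows, the ends of the two arcs move along the cut locus, and each of them loses polar angle at the rate $r^{-1}\tan\iota_q$. Therefore
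\[
r\,\frac{dA}{dr}=\sum_q\tan\iota_q .
\]
The arcs have geodesic curvature $1/r$, and the interior angle of the disc at $q$ is $\pi+2\iota_q$. The Gauss--Bonnet theorem gives $2\psi+2(\pi-A)-2\sum_q\iota_q=2\pi$, that is,
\[
\sum_q\iota_q=\psi-A\le\frac\delta2<\frac\pi2 .
\]
For $r\le r_1$ this forces $A=0$. For positive angles whose sum is less than $\pi/2$ one has $\sum\iota_q\le\sum\tan\iota_q\le\tan\sum\iota_q$, which is (\ref{riccati}). In particular $dA/dr$ is bounded, and $A$ is locally Lipschitz.

\begin{center}
{\large\bf Appendix B}
\end{center}

Here we show that $h_r\le0$ on $\Omega$ for $r>r_0$. In that region $h$ coincides with the Green's function $G=G_\kappa(x,\cdot)$ of the doubled surface. On $\Omega$ this function is positive, satisfies Neumann conditions, and decays exponentially together with its gradient. Its gradient vanishes at the corners, because their angles are less than $\pi$. In Cartesian coordinates $(X,Y)$, near the origin $G$ equals $K_0(\kappa r)/2\pi$ plus a smooth function which is even in $Y$.

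We first prove that $G_Y\le0$. This derivative vanishes on the horizontal side, at the corners and at infinity, and its upper limit at the origin is not positive. Since $\Delta G_Y=\kappa^2G_Y$, it has no positive interior maximum. A positive maximum could therefore only lie inside an inclined side. Such a side has tangent ${\bf t}=(\cos\psi,\sin\psi)$ and outer normal ${\bf n}=(\sin\psi,-\cos\psi)$, with $0<\psi<\pi/2$. On it $G_{\bf n}=G_{\bf nt}=0$, so that
\[
\partial_{\bf t}G_Y=\sin\psi\;G_{\bf tt},\qquad
\partial_{\bf n}G_Y=-\cos\psi\;G_{\bf nn}=-\cos\psi\,\big(\kappa^2G-G_{\bf tt}\big).
\]
At the maximum the first expression vanishes, and then the second is negative. This is impossible at a boundary maximum.

Now let $F=rG_r=XG_X+YG_Y$. On an inclined side we have $G_{\bf t}=G_Y/\sin\psi\le0$, and so $F=r\cos(\psi-a)\,G_{\bf t}\le0$. The function $F$ tends to $0$ at the corners and at infinity, and to $-1/2\pi$ at the origin. It extends smoothly, by reflection, across the rest of the horizontal side. Finally, $\Delta F=\kappa^2(F+2G)$, so it has no positive interior maximum. Hence $F\le0$.

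\begin{center}
{\large\bf Appendix C}
\end{center}

Here we extend (\ref{green}) to a general measure $\omega$ with $\delta\le\pi$. Choose measures $\omega_n$, each made of finitely many point masses in the support of $\omega$, which have total mass $\delta_n<\pi$ and converge weakly to $\omega$. The logarithms of the conformal factors $\Lambda_n$ converge to $\ln\Lambda$ in $L^1_{\rm loc}$, and smoothly near $x$. By Jensen's inequality,
\[
\Lambda_n(y)\le\frac1{\delta_n}\int|y-y'|^{-\delta_n/\pi}\,d\omega_n(y') .
\]
So the $\Lambda_n$ are bounded in $L^{3/2}_{\rm loc}$, and $\Lambda_n\to\Lambda$ in $L^1_{\rm loc}$. Moreover $\Lambda_n(y)\ge c\,(1+|y|)^{-1}$ with $c>0$ independent of $n$. Balls of a given radius about $x$ therefore remain in a fixed compact set.

We use the following theorem of Reshetnyak (\cite{Resh}, Theorem~III; see also \cite{Fillastre}, Theorem~4.38). If positive measures supported in a fixed disc converge weakly, and the limit has no point mass of size $2\pi$ or more, then the associated distances converge uniformly on bounded sets. Thus $d_n\to d$ locally uniformly. The functions (\ref{gpm}) are continuous in $r>0$ and in $\nu\le2$, so the averages $\overline{g^\pm_\kappa}$ converge as well.

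For a fixed smooth $u$ of compact support, the expression maximized in (\ref{Q}) is
\[
\int\big[\,2J(d_n)\,u\,\Lambda_n-|\nabla u|^2-\kappa^2u^2\Lambda_n\big]\,d^2y ,
\]
with the Euclidean gradient. It converges to the corresponding expression on $\Sigma$. Hence $Q(\Sigma)\le\liminf Q(\Sigma_n)$, which gives the upper bound.

For the lower bound we use the trial function $h_0(d_n)$. The expression in (\ref{Q}) is then the area integral of $2Jh_0-h_0'^{\,2}-\kappa^2h_0^2$, which is a continuous and exponentially decaying function of $d_n$. Balls of radius $r$ on $\Sigma_n$ have area at most $\pi r^2$, so this integral converges to the same integral on $\Sigma$. Since $|\nabla d|\le1$ on $\Sigma$, the limit is at most the value taken by the trial function $h_0(d)$. The estimate (\ref{lower}) therefore passes to the limit.

\begin{thebibliography}{99}
\bibitem{Dowker} J.~S.~Dowker, J. Phys. A {\bf 10}, 115 (1977).
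\bibitem{Linet87} B.~Linet, Phys. Rev. D {\bf 35}, 536 (1987).
\bibitem{ZCV} S.~Zerbini, G.~Cognola and L.~Vanzo, Phys. Rev. D {\bf 54}, 2699 (1996).
\bibitem{Iellici} D.~Iellici, {\em Massive scalar field near a cosmic string}, gr-qc/9704077.
\bibitem{BMS} E.~R.~Bezerra de Mello and A.~A.~Saharian, {\em Topological Casimir effect in compactified cosmic string spacetime}, arXiv:1107.2557.
\bibitem{AO} B.~Allen and A.~C.~Ottewill, Phys. Rev. D {\bf 42}, 2669 (1990).
\bibitem{BBST} E.~R.~Bezerra de Mello, V.~B.~Bezerra, A.~A.~Saharian and A.~S.~Tarloyan, hep-th/0605231.
\bibitem{KLG} M.~Koike, X.~Laquidain and N.~Graham, Phys. Rev. D {\bf 110}, 105009 (2024).
\bibitem{Graham} N.~Graham, Phys. Rev. D {\bf 111}, 105028 (2025).
\bibitem{GW} N.~Graham and H.~Weigel, arXiv:2608.03864.
\bibitem{AKO} B.~Allen, B.~S.~Kay and A.~C.~Ottewill, Phys. Rev. D {\bf 53}, 6829 (1996).
\bibitem{Bordag} M.~Bordag, Ann. Phys. (Leipzig) {\bf 47}, 93 (1990).
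\bibitem{GGL} D.~V.~Gal'tsov, Yu.~V.~Grats and A.~B.~Lavrent'ev, Phys. At. Nucl. {\bf 58}, 516 (1995).
\bibitem{MCB} J.~M.~Mu\~noz-Casta\~neda and M.~Bordag, arXiv:1402.6592.
\bibitem{GS} Yu.~V.~Grats and P.~Spirin, arXiv:2304.13609.
\bibitem{Fiala} F.~Fiala, Comment. Math. Helv. {\bf 13}, 293 (1941).
\bibitem{Hartman} P.~Hartman, Amer. J. Math. {\bf 86}, 705 (1964).
\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, {\em Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, 1951).
\bibitem{Baernstein} A.~Baernstein II, {\em Symmetrization in Analysis} (Cambridge University Press, 2019).
\bibitem{CY} J.~Cheeger and S.-T.~Yau, Comm. Pure Appl. Math. {\bf 34}, 465 (1981).
\bibitem{Letelier} P.~S.~Letelier, Class. Quantum Grav. {\bf 4}, L75 (1987).
\bibitem{Linet86} B.~Linet, Phys. Rev. D {\bf 33}, 1833 (1986).
\bibitem{SS} M.~Sharir and A.~Schorr, SIAM J. Comput. {\bf 15}, 193 (1986).
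\bibitem{GrSh} K.~Grove and K.~Shiohama, Ann. of Math. {\bf 106}, 201 (1977).
\bibitem{Perelman} G.~Perelman, St. Petersburg Math. J. {\bf 5}, 205 (1994).
\bibitem{Resh} Yu.~G.~Reshetnyak, Sibirsk. Mat. Zh. {\bf 1}, 88 and 248 (1960).
\bibitem{Fillastre} F.~Fillastre, {\em An introduction to Reshetnyak's theory of subharmonic distances}, arXiv:2012.10168.
\end{thebibliography}

\end{document}
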